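\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title[Sharp rate for a Vlasov-Fokker-Planck/Navier-Stokes system]{The sharp convergence rate for a Vlasov-Fokker-Planck/Navier-Stokes system with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\md}{\mathcal D}
\newcommand{\me}{\mathcal E}
\newcommand{\mf}{\mathcal F}
\newcommand{\mh}{\mathcal H}
\newcommand{\mi}{\mathcal I}
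\newcommand{\mk}{\mathcal K}
\newcommand{\mt}{\mathcal T}
\newcommand{\my}{\mathcal Y}
\newcommand{\sg}{\mathcal P}
\newcommand{\res}{\mathfrak R}
\newcommand{\jc}{\langle c\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\tg}{{\rm tan}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{abstract}
We determine the rate of convergence in the limit of strong noise and strong local alignment for the Vlasov-Fokker-Planck equation coupled with the compressible Navier-Stokes system, in a smooth bounded domain with specular reflection. Choi and Jung bounded by $C\sqrt\e$ the relative entropy between a weak solution and a strong solution of the limiting Euler/Navier-Stokes system. For the same classes of solutions and an initial error $O(\e^2)$, we prove that this quantity equals $\e^{3/2}$ times an explicit coefficient, up to $O(\e^{7/4})$. The coefficient is the energy of a viscous boundary layer. It vanishes if and only if the tangential stress of the Euler velocity vanishes on the wall, and in every domain it is positive for some solutions. Once the layer is subtracted the error is $O(\e^2)$, and this gives the optimal rate $\e$ in $L^1$. The initial distribution may be far from a local Maxwellian, and the weak solutions need no velocity moment beyond the second.
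\end{abstract}
\maketitle

\allowdisplaybreaks
\tableofcontents

\section{Introduction}

This paper concerns the effect of a reflecting wall on the hydrodynamic limit of a kinetic-fluid model. Let $\om\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$. We write $f^\e(t,x,\xi)$ for the distribution of the particles, and $n^\e(t,x)$, $v^\e(t,x)$ for the density and velocity of the surrounding fluid. When noise and local alignment both have strength $1/\e$, these unknowns satisfy
\begin{equation}\label{kin}
\begin{aligned}
&\pa_t f^\e+\xi\cdot\nabla f^\e+\nabla_\xi\cdot((v^\e-\xi)f^\e)=\frac1\e\nabla_\xi\cdot J^\e,\qquad J^\e:=\nabla_\xi f^\e+(\xi-u^\e)f^\e,\\
&\pa_t n^\e+\nabla\cdot(n^\e v^\e)=0,\\
&\pa_t(n^\e v^\e)+\nabla\cdot(n^\e v^\e\otimes v^\e)+\nabla p(n^\e)-\Delta v^\e=\rho^\e(u^\e-v^\e).
\end{aligned}
\end{equation}
Here $\nabla=\nabla_x$, $p(n)=n^\gamma$ with $\gamma>1$, and
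\[
\rho^\e=\int_{\R^3}f^\e\,d\xi,\qquad \rho^\e u^\e=\int_{\R^3}\xi f^\e\,d\xi,
\]
with $u^\e=0$ where $\rho^\e=0$. The limit $\e\to0$ was justified by Choi and Jung \cite{CJ}. Our aim is to find the exact size of the error.

\subsection{Boundary conditions}
Let $d(x)$ be the distance from $x\in\bar\om$ to $\Gamma$. We fix $d_0>0$ such that $d$ and the nearest point projection $\pi$ onto $\Gamma$ are smooth on $\{d\le 2d_0\}$. On this set we put $r=-\nabla d$, which extends the outward unit normal, and
\[
\mathcal R_x\xi=\xi-2(\xi\cdot r)r,\qquad \xi_\tg=\xi-(\xi\cdot r)r.
\]
A function $\varphi(t,x,\xi)$ is called \emph{specular} if $\varphi(t,x,\mathcal R_x\xi)=\varphi(t,x,\xi)$ for $x\in\Gamma$. The boundary conditions for \eqref{kin} are that $f^\e$ is specular and that $v^\e=0$ on $\Gamma$.

\subsection{Formal hydrodynamic limit and boundary layer}
Let $\mu_\theta(c)=(2\pi\theta)^{-3/2}e^{-|c|^2/(2\theta)}$, $\mu=\mu_1$, and $M_{\rho,u}=\rho\,\mu(\xi-u)$. As $\e\to0$ one has $(f^\e,n^\e,v^\e)\to(M_{\rho,u},n,v)$, where
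\begin{equation}\label{lim}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0, &&\pa_tu+(u\cdot\nabla)u+\nabla\log\rho=v-u,\\
&\pa_tn+\nabla\cdot(nv)=0, &&n(\pa_tv+(v\cdot\nabla)v)+\nabla p(n)-\Delta v=\rho(u-v),
\end{aligned}
\end{equation}
with $u\cdot r=0$ and $v=0$ on $\Gamma$. Write $S(u)=\frac12(\nabla u+\nabla u^T)$. The Chapman-Enskog expansion gives the next term:
\[
f^\e\approx M_{\rho^\e,u^\e}\Big(1-\frac\e2\big(\I+S(u^\e)\big):\big((\xi-u^\e)\otimes(\xi-u^\e)-\I\big)\Big).
\]
It produces the viscous stress $\e\rho^\e S(u^\e)$, and it is specular only if $(S(u^\e)r)_\tg=0$ on $\Gamma$. The Euler velocity need not satisfy this condition. On $[0,T]\times\Gamma$ we define the tangential stress and the normal strain
\[
\sigma:=2(S(u)r)_\tg,\qquad a:=r\cdot S(u)r.
\]
To remove $\sigma$ we look for $u^\e\approx u+\sqrt\e\,U(t,\pi(x),d(x)/\sqrt\e)$, where $U(t,y,z)$ is tangent to $\Gamma$ at $y$. This leads to the linear problem
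\begin{equation}\label{layer}
\begin{aligned}
&\big(\pa_tU+(u\cdot\nabla_y)U+(U\cdot\nabla)u\big)_\tg+az\,\pa_zU+U=\tfrac12\pa_z^2U,\qquad y\in\Gamma,\ z>0,\\
&\pa_zU|_{z=0}=\sigma,\qquad U|_{t=0}=0,
\end{aligned}
\end{equation}
whose coefficients are evaluated at $(t,y)$. It has a unique bounded solution, given by the explicit formula \eqref{formula} below. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a function $A(t,y,z)$ we write
\[
[A](t,x):=\chi(d(x)/d_0)\,A\big(t,\pi(x),d(x)/\sqrt\e\big).
\]
The boundary layer and its rescaled energy are
\[
u_b^\e:=\sqrt\e\,[U],\qquad \Lambda(t):=\int_\Gamma\int_0^\infty\rho(t,y)|U(t,y,z)|^2\,dz\,dy.
\]
It is clear from \eqref{layer} that
\begin{equation}\label{iff}
\int_0^t\Lambda(s)\,ds=0\quad\Longleftrightarrow\quad \sigma\equiv0\ \text{ on }[0,t]\times\Gamma.
\end{equation}

We end this subsection with some notation. We set $\jc=(1+|c|^2)^{1/2}$. When no measure is displayed, $\int$ means $\int_\om dx$ and $\iint$ means $\int_{\om\times\R^3}dx\,d\xi$. The semigroup of the equation $\pa_sF=\nabla_c\cdot(\nabla_cF+cF)$ is
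\[
\sg_sF(c)=\int_{\R^3}\mu_{1-e^{-2s}}(c-e^{-s}c')F(c')\,dc'.
\]
The relative entropies are
\[
P(\alpha|\beta)=\alpha\log\frac\alpha\beta-\alpha+\beta,\qquad
\tilde P(\alpha|\beta)=\frac{\alpha^\gamma-\beta^\gamma-\gamma\beta^{\gamma-1}(\alpha-\beta)}{\gamma-1},\qquad \mh(f|g)=\iint P(f|g).
\]
Constants $C$ and those implicit in $O(\cdot)$ do not depend on $\e$, while $C_\e$ may.

\subsection{Main results}
We first fix the notions of solution. They include those of \cite{CJ}. The free energy is
\[
\mf(f,n,v)=\iint f\Big(\log f+\frac{|\xi|^2}2\Big)+\int\Big(\frac12n|v|^2+\frac{n^\gamma}{\gamma-1}\Big).
\]

\begin{definition}\label{Dweak}
Let $(f_0^\e,n_0^\e,v_0^\e)$ have finite mass, energy and entropy. A triple $(f^\e,n^\e,v^\e)$ is a weak solution to \eqref{kin} on $[0,T]$ with these data if the following hold.
\begin{itemize}
\item[(i)] $f^\e,n^\e\ge0$, the functions $(\jx^2+|\log f^\e|)f^\e$, $(n^\e)^\gamma$ and $n^\e|v^\e|^2$ belong to $L^\infty(0,T;L^1)$, and $v^\e\in L^2(0,T;H^1_0(\om))$.
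\item[(ii)] The equations and the initial conditions hold against smooth test functions with compact support in $[0,T)\times\bar\om\times\R^3$, $[0,T)\times\bar\om$ and $[0,T)\times\om$, respectively. For the kinetic equation only specular test functions are used.
\item[(iii)] For a.e.\ $t\in[0,T]$,
\begin{equation}\label{entropy}
\mf(f^\e,n^\e,v^\e)(t)\le\mf^*(t):=\mf(f^\e_0,n^\e_0,v^\e_0)-\int_0^t\bigg(\iint\Big(\frac{|J^\e|^2}{\e f^\e}+(|v^\e-\xi|^2-3)f^\e\Big)+\int|\nabla v^\e|^2\bigg)ds.
\end{equation}
\end{itemize}
\end{definition}

By \cite[Theorem 1.1]{CJ}, weak solutions exist for every $T$ when $\gamma>3/2$ and $f_0^\e$ is also bounded.

\begin{definition}\label{Dstrong}
A strong solution on $[0,T]$ is a solution to \eqref{lim} and its boundary conditions such that $\rho,n>0$ on $[0,T]\times\bar\om$ and
\[
\rho,u,n,v\in\bigcap_{k=0}^4\mc^k([0,T];H^{4-k}(\om))\subset\mc^2([0,T]\times\bar\om).
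\]
Its initial value is denoted by $(\rho_0,u_0,n_0,v_0)$.
\end{definition}

The initial distribution will be compared with $\rho_0F_0(x,\xi-u_0)$, where $F_0$ belongs to the following class.

\begin{definition}\label{Dprof}
Let $\kappa\ge1$ and $0<\ell\le1$. A $(\kappa,\ell)$-profile is a specular function $F_0(x,c)\ge0$ on $\bar\om\times\R^3$ such that $\sqrt{F_0}$ is Lipschitz and
\[
\int_{\R^3}F_0\,dc=1,\qquad\int_{\R^3}cF_0\,dc=0,\qquad F_0+\ell^2\big|\nabla_{x,c}\sqrt{F_0}\big|^2\le\kappa e^{-|c|^2/\kappa}.
\]
\end{definition}

Well-prepared data correspond to $F_0=\mu$, which is a $(4,1)$-profile. A profile may also have any temperature, consist of several beams, or have compact support.

For a vector field $w$ we set
\begin{align*}
\me^\e[w](t):={}&\int\Big(\rho^\e|u^\e-w|^2+n^\e|v^\e-v|^2+P(\rho^\e|\rho)+\tilde P(n^\e|n)\Big)\\
&+\int_0^t\!\int\Big(|\nabla(v^\e-v)|^2+\rho^\e|(u^\e-v^\e)-(w-v)|^2\Big)ds.
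\end{align*}
For well-prepared data, \cite[Theorem 1.3 and Corollary 1.1]{CJ} give the rates
\begin{equation}\label{old}
\me^\e[u]\le C\e^{1/2},\qquad\mh(f^\e|M_{\rho,u})\le C\e^{1/4},\qquad\|f^\e-M_{\rho,u}\|_{L^1}\le C\e^{1/8}.
\end{equation}
Our main theorem identifies the leading term of $\me^\e[u]$.

\begin{theorem}\label{T1}
Let $\gamma>1$, $T>0$, $\kappa\ge1$, and let $(\rho,u,n,v)$ be a strong solution on $[0,T]$. There are $\e_0,C>0$, depending only on these and on $\om$, with the following property. Let $0<\e\le\e_0$ and $\e\le\ell\le1$, let $F_0$ be a $(\kappa,\ell)$-profile, and let $(f^\e,n^\e,v^\e)$ be any weak solution to \eqref{kin}. Put
\[
\mi^\e:=\mh\big(f_0^\e\,\big|\,\rho_0F_0(x,\xi-u_0)\big)+\int\Big(n_0^\e|v_0^\e-v_0|^2+\tilde P(n_0^\e|n_0)\Big)+\frac{\e^2}{\ell^2}.
\]
Then, for a.e.\ $t\in[0,T]$,
\begin{gather}
\me^\e[u+u_b^\e](t)\le C\mi^\e,\label{m1}\\
\bigg|\sqrt{\me^\e[u](t)}-\e^{3/4}\Big(\Lambda(t)+\int_0^t\Lambda(s)\,ds\Big)^{1/2}\bigg|\le C\sqrt{\mi^\e},\label{m2}\\
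\iint\jx^2\big|f^\e-\rho\,(\sg_{t/\e}F_0)(x,\xi-u)\big|\le C\big(\sqrt{\mi^\e}+\mi^\e\big).\label{m3}
\end{gather}
If $F_0=\mu$, then moreover
\begin{equation}\label{m4}
\mh(f^\e|M_{\rho,u+u_b^\e})(t)\le C\mi^\e.
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, suppose that $\mi^\e=O(\e^2)$. Then, uniformly for a.e.\ $t\in[0,T]$,
\[
\me^\e[u](t)=\e^{3/2}\Big(\Lambda(t)+\int_0^t\Lambda(s)\,ds\Big)+O(\e^{7/4}),\qquad\|\rho^\e-\rho\|_{L^1}+\|\rho^\e u^\e-\rho u\|_{L^1}\le C\e.
\]
Moreover, $\esssup_t\me^\e[u]$ is $O(\e^2)$ if $\sigma\equiv0$, and it is exactly of order $\e^{3/2}$ otherwise. If $F_0=\mu$, then also
\[
\mh(f^\e|M_{\rho,u})(t)=\tfrac12\e^{3/2}\Lambda(t)+O(\e^{7/4}),\qquad\|f^\e-M_{\rho,u}\|_{L^1}\le C\e.
\]
\end{corollary}

The corollary applies, for example, to the data $(M_{\rho_0,u_0},n_0,v_0)$. The exponents $1/2$, $1/4$, $1/8$ in \eqref{old} then become $3/2$, $3/2$, $1$. For less accurate data, \eqref{m2} gives $\me^\e[u]\le C(\mi^\e+\e^{3/2})$, so the size of the initial error is propagated without loss.

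Hypothesis {\bf(H1)} of \cite{CJ} serves to keep $f_0^\e$ close to a local Maxwellian. Since the constant in Theorem \ref{T1} does not depend on $\ell$, convergence holds without this hypothesis even for rough data.

\begin{corollary}\label{C2}
Suppose that $0\le f_0^\e\le\kappa e^{-|\xi|^2/\kappa}$ and $f_0^\e\to f_0$ in $L^1$, where $f_0$ has density $\rho_0$ and momentum $\rho_0u_0$. Suppose also that $\int(n_0^\e|v_0^\e-v_0|^2+\tilde P(n_0^\e|n_0))\to0$. Then $\esssup_t\me^\e[u]\to0$ as $\e\to0$.
\end{corollary}

The next theorem shows that these rates cannot be improved.

\begin{theorem}\label{T2}
Let $\om$, $\gamma$ and $T$ be as above.
\begin{itemize}
\item[(i)] There is a strong solution on $[0,T]$ with $\sigma(0,\cdot)\not\equiv0$. For this solution, and for all weak solutions with $\mi^\e=o(\e^{3/2})$, the function $\e^{-3/2}\me^\e[u]$ converges in $L^\infty(0,T)$ to a limit which is positive on $(0,T]$.
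\item[(ii)] For every strong solution, if $\mi^\e=O(\e^2)$, then $\|f^\e-M_{\rho,u}\|_{L^1((0,T)\times\om\times\R^3)}\ge\e/C$ for small $\e$.
\item[(iii)] Let $(\rho,u,n,v)=(1,0,1,0)$. There are $\kappa$ and $(\kappa,\ell)$-profiles $F_0$, $0<\ell\le1$, such that every weak solution with data $(F_0,1,0)$ satisfies $\esssup_t\me^\e[u]\ge(\e/\ell)^2/C$ whenever $\ell$ and $\e/\ell$ are small enough.
\end{itemize}
\end{theorem}

\begin{remark}
Taking $\e/\ell$ equal to a small constant in (iii), we obtain data with bounded free energy and exactly the right moments for which $\esssup_t\me^\e[u]\not\to0$. Thus the strong convergence of $f_0^\e$ in Corollary \ref{C2} cannot be replaced by convergence of its moments. We do not know whether the Gaussian bound there is necessary. In Theorem \ref{T1} this bound is imposed on the profile only, and not on $f_0^\e$ or $f^\e$. For $1<\gamma\le3/2$ our statements apply to any weak solution that exists; we make no existence claim in that range.
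\end{remark}

The isothermal limit under strong noise and local alignment was established by Karper, Mellet and Trivisa \cite{KMT}, and in the presence of an incompressible fluid by Carrillo, Choi and Karper \cite{CCK}; see also \cite{CCJ}, and \cite{MV} for a related scaling. These works use the relative entropy method \cite{Da,Yau}. The best rate known to us for weak solutions in this regime is the bound $O(\e)$ on the relative entropy in the work of Shvydkoy and Tan \cite{ST}, which treats kinetic flocking models on the torus without a fluid. Boundary layers of amplitude and width $\sqrt\e$ are known from the inviscid limit with Navier slip conditions. Problem \eqref{layer} and the correctors of Section \ref{S3} are adapted from Iftimie and Sueur \cite{IS}. For compressible fluids see \cite{WW}, and \cite{WXY}, where the upper bound $\e^{3/2}$ for the energy of the error appears. For the Boltzmann equation with specular reflection, Hilbert expansions containing viscous layers have been justified in a half-space \cite{GHW} and in a disk \cite{HOW}, for solutions whose data follow the expansion.

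We compare $f^\e$ with a distribution $G$ which contains the boundary layer, the Chapman-Enskog term and the initial layer. Putting correctors into the reference state of a relative entropy is a known device; see \cite{EMY} and especially Saint-Raymond \cite{SR}, who treats relaxation layers for the Boltzmann equation in this way under an assumption on the tails of the solution. Three points allow us to work with all weak solutions up to the wall. First, $G$ is exactly specular, so $\log G$ is a test function and no trace of $f^\e$ is needed. Second, the Chapman-Enskog term is cut off at velocities of size $\sqrt{1+t/\e}$, so no third moment appears. Third, the part of the residual which is too large in the layer is a divergence in $\xi$, and the entropy dissipation absorbs it.

Section \ref{S2} contains the proofs of Theorem \ref{T1} and its corollaries. They rely on two propositions about the boundary layer and the initial layer, which are proved in Section \ref{S3} and Appendix \ref{SA}. Theorem \ref{T2} is proved in Section \ref{S4}.

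\section{Hydrodynamic limit: sharp error estimates}\label{S2}

In this section we write $f=f^\e$ and $J=J^\e$, and we take $\e_0$ as small as needed. Constants $C$ depend only on the quantities allowed in Theorem \ref{T1}. We set
\[
\eta:=\frac\e\ell\in[\e,1],\qquad\delta:=\frac1{8\kappa},\qquad\Theta(t):=1+t^{-3/4}+\frac1\e e^{-\delta t/(2\e)}.
\]
Note that $\int_0^T\Theta\,dt\le C$ and $\e+e^{-\delta t/(2\e)}\le\e\Theta$.

\subsection{Approximate solutions}
The first proposition provides the macroscopic fields of $G$ and an approximation $B$ of $\I+S(w)$.

\begin{proposition}\label{PB}
We have
\begin{equation}\label{ub}
|u_b^\e|\le C\sqrt\e\,e^{-d/\sqrt\e},\qquad\Big|\int\rho|u_b^\e|^2-\e^{3/2}\Lambda\Big|\le C\e^2.
\end{equation}
Moreover, there are a function $\bar\rho>0$, a vector field $w$ and a symmetric matrix field $B$, all Lipschitz on $[0,T]\times\bar\om$, with the following properties, where $D_t:=\pa_t+w\cdot\nabla$.
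\begin{itemize}
\item[(i)] $(\bar\rho,w,B)|_{t=0}=(\rho_0,u_0,0)$, and on $\Gamma$ we have $w\cdot r=0$ and $(Br)_\tg=0$.
\item[(ii)] $|\bar\rho-\rho|+|w-u-u_b^\e|\le C\e$ and $|\nabla_{t,x}\bar\rho|+|\nabla_{t,x}w|+|B|\le C$.
\item[(iii)] The function $\omega:=|\I+S(w)-B|+\e|\nabla B|$ satisfies $\omega\le C(1+t/\e)^{-1/2}$ and $\|\omega\|_{L^2(\om)}^2\le C\e\Theta$.
\item[(iv)] Let
\[
e_0:=D_t\log\bar\rho+\nabla\cdot w,\qquad e_1:=D_tw+\nabla\log\bar\rho+w-v-\e\nabla\cdot B.
\]
Then $e_*:=|e_0|+|e_1|+\e|D_tB|$ satisfies $e_*\le C$ and $\|e_*\|_{L^2(\om)}\le C\e\Theta$.
\end{itemize}
\end{proposition}

The second proposition replaces $\sg_sF_0$ by a positive function with a well-behaved logarithm.

\begin{proposition}\label{PI}
There is a function $F(s,x,c)=\sg_sF(0)=\mu(c)e^{\psi_0(s,x,c)}$, locally Lipschitz and smooth in $(s,c)$, which is specular, has mass $1$ and mean $0$ in $c$, and satisfies the following for $0\le s\le T/\e$.
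\begin{itemize}
\item[(i)] $F(0)\ge F_0/(1+\eta^2)$, and
\[
F\le Ce^{-4\delta|c|^2},\qquad|F-\sg_sF_0|\le C\eta^2e^{-4\delta|c|^2},\qquad|F-\mu|\le Ce^{-s}\jc^2e^{-4\delta|c|^2}.
\]
\item[(ii)] $|\nabla_{x,c}\psi_0|\le C\e^{-1}e^{-s}\jc$ and $F|\nabla_{x,c}\psi_0|^2\le C\ell^{-2}e^{-2s}\jc^2e^{-4\delta|c|^2}$.
\item[(iii)] $|\nabla_c\psi_0|\le Ce^{-s}\jc$ for $s\ge1$.
\item[(iv)] $|\psi_0|+|\pa_s\psi_0|+|\nabla_c^2\psi_0|\le C_\e\jc^2$.
\end{itemize}
If $F_0=\mu$, one can take $F=\mu$, and we do so.
\end{proposition}

For the rest of this section $c=\xi-w(t,x)$. We define
\[
R(t):=\sqrt{1+t/\e},\qquad\phi(t,x,c):=\tfrac12\chi(|c|/R)\,B:(c\otimes c-\I),
\]
\begin{equation}\label{G}
\psi(t,x,c):=\psi_0(t/\e,x,c)-\e\phi(t,x,c),\qquad G:=\bar\rho\,\mu(c)e^{\psi}=\bar\rho\,F(t/\e,x,c)e^{-\e\phi}.
\end{equation}
Derivatives of $\phi$, $\psi_0$ and $\psi$ in $t$ and $x$ are always taken at fixed $c$. The function $\phi$ is even in $c$, and $|\nabla_c^j\phi|\le C\jc^{2-j}$ for $j=0,1,2$. Hence, for small $\e$,
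\begin{equation}\label{Gb}
|e^{-\e\phi}-1|\le C\e\jc^2e^{\delta|c|^2},\qquad G\le CFe^{\delta|c|^2}\le Ce^{-3\delta|c|^2},\qquad|G-\bar\rho\mu|\le C\e\Theta\jc^2e^{-3\delta|c|^2}.
\end{equation}
Since $F$ has mean zero and $\phi$ is even, $\int_{\R^3}cG\,d\xi=\bar\rho\int_{\R^3}c(F-\mu)(e^{-\e\phi}-1)\,dc$. Therefore
\begin{equation}\label{Gm}
\Big|\int_{\R^3}G\,d\xi-\rho\Big|\le C\e,\qquad\Big|\int_{\R^3}cG\,d\xi\Big|\le C\e e^{-t/\e}.
\end{equation}
On $\Gamma$, Proposition \ref{PB} (i) gives $\mathcal R_x\xi-w=\mathcal R_xc$ and $\mathcal R_xB\mathcal R_x=B$. Thus $G$ is specular.

\subsection{Entropy estimates}
We put
\[
H:=\mh(f|G),\qquad\tu:=u^\e-w,\qquad\tv:=v^\e-v,\qquad\|\Psi\|_G^2:=\iint|\Psi|^2e^{\delta\jc^2}G.
\]
The following inequalities hold at a fixed time and do not use the equations.

\begin{lemma}\label{Lent}
Let $A>0$, and let $\Psi$ and $Y$ be functions of $(x,\xi)$ with $|\Psi|\le A\jc^2$ and $|Y|\le A\jc$. Then
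\begin{gather}
\iint|f-G||\Psi|\le C\big(AH+A^{-1}\|\Psi\|_G^2\big),\qquad\iint\jc^2|f-G|\le C(\sqrt H+H),\label{e1}\\
\int\frac1{\rho^\e}\Big|\int_{\R^3}fY\,d\xi\Big|^2\le CA^2H+C\int\Big|\int_{\R^3}GY\,d\xi\Big|^2,\label{e2}\\
\int\big(P(\rho^\e|\rho)+\rho^\e|\tu|^2\big)\le C(H+\e^2).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
For $\Phi\in\R$, Young's inequality gives
\[
(f-G)\Phi\le P(f|G)+G(e^\Phi-1-\Phi)\le P(f|G)+\tfrac12G\Phi^2e^{|\Phi|}.
\]
The choice $\Phi=\delta A^{-1}|\Psi|\operatorname{sgn}(f-G)$ proves the first part of \eqref{e1}. Let $h(x)=\int_{\R^3}P(f|G)\,d\xi$. Taking $\Psi=\jc^2$ and $A=1+h^{-1/2}$, and integrating in $\xi$ only, we get
\begin{equation}\label{e4}
\int_{\R^3}\jc^2|f-G|\,d\xi\le C(\sqrt h+h).
\end{equation}
This implies the second part of \eqref{e1}.

By \eqref{e4} and \eqref{Gm} there is $h_0>0$ such that $\rho^\e\ge1/C$ where $h\le h_0$. At these points we also have $|\int_{\R^3}(f-G)Y\,d\xi|\le CA\sqrt h$. Where $h>h_0$,
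\[
\frac1{\rho^\e}\Big|\int_{\R^3}fY\,d\xi\Big|^2\le A^2\int_{\R^3}\jc^2f\,d\xi\le CA^2(1+h)\le CA^2h.
\]
This proves \eqref{e2}. With $Y=c$ and \eqref{Gm}, it yields the bound on $\int\rho^\e|\tu|^2$. Finally, we use the identity
\begin{equation}\label{three}
P(\alpha|\beta)=P(\alpha|\beta')+(\alpha-\beta')\log(\beta'/\beta)+P(\beta'|\beta)
\end{equation}
with $\alpha=\rho^\e$, $\beta=\rho$ and $\beta'=\int_{\R^3}G\,d\xi$. By Jensen's inequality, \eqref{e4} and \eqref{Gm}, the three terms are at most $h$, $C\e(\sqrt h+h)$ and $C\e^2$. This completes the proof of \eqref{e3}.
\end{proof}

We next enlarge the class of test functions. By Definition \ref{Dweak} and the Cauchy-Schwarz inequality, the functions $\jx J$, $\jx|u^\e|f$, $\jx\nabla_\xi f$ and $|v^\e|^2f$ are integrable on $(0,T)\times\om\times\R^3$. Also $\int_{\R^3}J\,d\xi=0$.

\begin{lemma}\label{Ltest}
Let $\varphi$ be specular and locally Lipschitz, with $|\varphi|+|\pa_t\varphi|+\jx|\nabla_{x,\xi}\varphi|\le C_\e\jx^2$. Then $\iint f\varphi$ agrees for a.e.\ $t$ with an absolutely continuous function whose initial value is $\iint f_0^\e\varphi(0)$, and
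\begin{equation}\label{weak}
\frac d{dt}\iint f\varphi=\iint f\big(\pa_t+\xi\cdot\nabla+(v^\e-\xi)\cdot\nabla_\xi\big)\varphi-\frac1\e\iint J\cdot\nabla_\xi\varphi.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\varphi$ with compact support, this follows from Definition \ref{Dweak} after one integration by parts in $\xi$. Suppose that $\varphi$ is Lipschitz with compact support. Let $\varphi_k$ be the mollification at scale $1/k$ of a Lipschitz extension of $\varphi$, and put
\[
\tilde\varphi_k=\varphi_k+\tfrac12\chi(kd)\big(\varphi_k(t,x,\mathcal R_x\xi)-\varphi_k(t,x,\xi)\big).
\]
This function is smooth and specular. The difference in parentheses is $O(1/k)$ for $d\le2/k$, so the $\tilde\varphi_k$ are Lipschitz uniformly in $k$. They converge to $\varphi$ uniformly and their gradients converge a.e. We can therefore pass to the limit in the integrated form of \eqref{weak}. In the general case we apply this to $\chi(|\xi|/k)\varphi$ and use dominated convergence.
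\end{proof}

\subsection{Relative entropy estimates}
Let
\[
\mt:=\pa_t+\xi\cdot\nabla+(v-\xi)\cdot\nabla_\xi,\qquad L:=\Delta_c-c\cdot\nabla_c.
\]
The residual of $G$ is
\begin{equation}\label{resdef}
\res:=\mt\log G-3-\frac1\e\big(L\psi+|\nabla_c\psi|^2\big).
\end{equation}
Equivalently, $G\res=\pa_tG+\xi\cdot\nabla G+\nabla_\xi\cdot((v-\xi)G-\e^{-1}G\nabla_c\psi)$. We also introduce
\[
\tilde J:=J-f\nabla_c\psi,\qquad q:=\int_{\R^3}f\nabla_c\psi\,d\xi=-\int_{\R^3}\tilde J\,d\xi,
\]
and the dissipations
\[
\md_1:=\iint\frac{|\tilde J|^2}f,\qquad\md_2:=\int\big(|\nabla\tv|^2+\rho^\e|\tu-\tv|^2\big).
\]
Note that $\int|q|^2/\rho^\e\le\md_1$. The functional to be estimated is
\[
\my:=H+\int\Big(\frac12n^\e|\tv|^2+\tilde P(n^\e|n)\Big)+\big(\mf^*-\mf(f,n^\e,v^\e)\big).
\]
The last term is nonnegative by \eqref{entropy}. Including it turns the relative entropy inequality into an identity.

\begin{lemma}\label{Lid}
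The functional $\my$ agrees a.e.\ with an absolutely continuous function, $\my(0)\le C\mi^\e$, and
\begin{equation}\label{id}
\begin{aligned}
\my'+\frac1\e\md_1+\md_2={}&-\iint(f-G)\res+\frac1\e\int\tu\cdot q-\int\tv\cdot q+\int\tv\cdot\big(\rho^\e(w-v)-\rho(u-v)\big)\\
&+\int\Big(\rho^\e|\tu|^2-(n^\e-n)\tv\cdot\mathsf g-\big(n^\e\tv\otimes\tv+(\gamma-1)\tilde P(n^\e|n)\I\big):\nabla v\Big),
\end{aligned}
\end{equation}
where $\mathsf g:=(\Delta v+\rho(u-v))/n$.
\end{lemma}

\begin{proof}
Let $\varphi=\log G+|\xi|^2/2$ and $\Pi(n)=n^\gamma/(\gamma-1)$. Expanding the relative entropies, we have
\[
\my=\my_1+\my_2,\qquad\my_1=\mf^*-\iint f(\varphi+1)+\iint G,\qquad\my_2=\int\Big(n^\e\Big(\frac{|v|^2}2-\Pi'(n)\Big)-n^\e v^\e\cdot v+p(n)\Big).
\]
By Propositions \ref{PB} and \ref{PI}, Lemma \ref{Ltest} applies to $\varphi+1$. Since $\nabla_\xi\varphi=w+\nabla_c\psi$ and $\int_{\R^3}J\,d\xi=0$, it gives
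\[
\frac d{dt}\iint f(\varphi+1)=\iint f\Big(\res+3+\frac1\e(L\psi+|\nabla_c\psi|^2)+(v-\xi)\cdot\xi+\tv\cdot w\Big)+\int\tv\cdot q-\frac1\e\iint J\cdot\nabla_c\psi.
\]
We have
\begin{equation}\label{flux}
\nabla_\xi f+(c-\nabla_c\psi)f=\tilde J+\tu f.
\end{equation}
Integration by parts therefore yields
\[
\iint f(L\psi+|\nabla_c\psi|^2)=-\iint\tilde J\cdot\nabla_c\psi-\int\tu\cdot q.
\]
Since $G$ is specular, $\frac d{dt}\iint G=\iint G\res$. We also have the algebraic identities
\[
\frac{|J|^2}f-(J+\tilde J)\cdot\nabla_c\psi=\frac{|\tilde J|^2}f,\qquad
\int_{\R^3}f\big(|v^\e-\xi|^2+(v-\xi)\cdot\xi+\tv\cdot w\big)d\xi=\rho^\e\big(v^\e\cdot(v^\e-u^\e)-\tv\cdot\tu\big).
\]
Together with the definition of $\mf^*$, these show that
\begin{equation}\label{Y1}
\my_1'=-\frac1\e\md_1-\iint(f-G)\res+\int\Big(\frac{\tu}\e-\tv\Big)\cdot q+\int\rho^\e\big(v^\e\cdot(u^\e-v^\e)+\tv\cdot\tu\big)-\int|\nabla v^\e|^2.
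\end{equation}

The computation for $\my_2$ is the usual one for compressible fluids \cite{FJN}. We test the continuity equation with $|v|^2/2-\Pi'(n)$ and the momentum equation with $v$. The latter is allowed because $v=0$ on $\Gamma$, so that $v$ is a limit of smooth fields with compact support in $x$ whose gradients converge boundedly a.e. From \eqref{lim},
\[
\pa_tv+(v\cdot\nabla)v+\nabla\Pi'(n)=\mathsf g,\qquad(\pa_t+v\cdot\nabla)\Pi'(n)=-p'(n)\nabla\cdot v,\qquad\frac d{dt}\int p(n)=\int(p(n)-np'(n))\nabla\cdot v.
\]
Hence
\begin{equation}\label{Y2}
\my_2'=\int\Big(\nabla v^\e:\nabla v-n^\e\tv\cdot\mathsf g-\rho^\e(u^\e-v^\e)\cdot v-\big(n^\e\tv\otimes\tv+(\gamma-1)\tilde P(n^\e|n)\I\big):\nabla v\Big).
\end{equation}
We obtain \eqref{id} by adding \eqref{Y1} and \eqref{Y2} and using
\begin{align*}
-\int n\tv\cdot\mathsf g&=\int\big(\nabla\tv:\nabla v-\rho(u-v)\cdot\tv\big),\\
\tv\cdot(u^\e-v^\e)+\tv\cdot\tu&=-|\tu-\tv|^2+|\tu|^2+\tv\cdot(w-v).
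\end{align*}

Finally, $G(0)=\rho_0F(0,x,\xi-u_0)$ has the same mass as $\rho_0F_0(x,\xi-u_0)$, and $F(0)\ge F_0/(1+\eta^2)$. Thus $\my(0)\le\mi^\e+\eta^2\|f_0^\e\|_{L^1}$. Young's inequality gives $\|f_0^\e\|_{L^1}\le C+\mi^\e$, and the bound on $\my(0)$ follows.
\end{proof}

The residual is not of order $\e$ in the boundary layer. The next lemma writes its large part as a divergence in $\xi$.

\begin{lemma}\label{Lres}
We have $\res=\res_1-G^{-1}\nabla_\xi\cdot(GZ)$, where
\[
|\res_1|\le C\Theta\jc^2,\qquad\|\res_1\|_G\le C\eta\Theta,\qquad|Z|\le C\min\{\jc,\omega\jc^2\},\qquad\Big|\int_{\R^3}GZ\,d\xi\Big|\le C\e\Theta.
\]
\end{lemma}

\begin{proof}
In the variables $(t,x,c)$,
\[
\mt=D_t+c\cdot\nabla+\mathsf b\cdot\nabla_c,\qquad\mathsf b:=v-w-c-D_tw-(c\cdot\nabla)w,\qquad|\mathsf b|\le C\jc.
\]
It follows that
\begin{equation}\label{TM}
\mt\log(\bar\rho\mu)-3=e_0+c\cdot(e_1+\e\nabla\cdot B)+(\I+S(w)):(c\otimes c-\I).
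\end{equation}
We set
\[
Z:=(\I+S(w)-B)c-\e\nabla\phi.
\]
Then
\[
-G^{-1}\nabla_\xi\cdot(GZ)=(\I+S(w)-B):(c\otimes c-\I)-\e c\cdot\nabla\phi+\e\nabla_c\cdot\nabla\phi-Z\cdot\nabla_c\psi.
\]
We subtract this from \eqref{resdef}, and use \eqref{TM} and the equation $\pa_s\psi_0=L\psi_0+|\nabla_c\psi_0|^2$. The result is
\begin{align*}
\res_1={}&e_0+c\cdot e_1+\big\{L\phi+B:(c\otimes c-\I)\big\}+\e\big\{c\cdot(\nabla\cdot B)-\nabla_c\cdot\nabla\phi\big\}-\e D_t\phi\\
&-\e(\mathsf b+\nabla_c\phi+Z)\cdot\nabla_c\phi+\xi\cdot\nabla\psi_0+(\mathsf b+2\nabla_c\phi+Z)\cdot\nabla_c\psi_0.
\end{align*}

Because of the cutoff in $\phi$, we have $|Z|\le C\omega\jc\min\{\jc,R\}$. Since $\omega R\le C$, the pointwise bound on $Z$ follows. The functions $c$ and $c\otimes c-\I$ have mean zero under $\mu$, so $|\int_{\R^3}\mu Z\,dc|\le Ce^{-R^2/4}\le C\e\Theta$. With \eqref{Gb}, this gives the bound on $\int_{\R^3}GZ\,d\xi$.

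The two expressions in braces vanish for $|c|\le R$, and so does $\pa_t\chi(|c|/R)$. Since $\e|\nabla B|+\e|\pa_t\chi(|c|/R)|\le C$, we find
\[
|\res_1|\le C\big(e_*+\e+\mathbf 1_{\{|c|\ge R\}}\big)\jc^2+C\jc|\nabla_{x,c}\psi_0|.
\]
By Proposition \ref{PB} (iv) and Proposition \ref{PI} (ii), the right side is at most $C\Theta\jc^2$. The same statements and \eqref{Gb} give
\[
\|\res_1\|_G\le C\big(\e\Theta+e^{-\delta R^2/2}+\ell^{-1}e^{-t/\e}\big)\le C\eta\Theta.\qedhere
\]
\end{proof}

\subsection{Hydrodynamic limit}

\subsubsection{Proof of Theorem \ref{T1}}
By Lemma \ref{Lres} and \eqref{flux}, the right side of \eqref{id} is $\sum_{i=1}^6K_i$, where
\begin{gather*}
K_1=-\iint(f-G)\res_1,\qquad K_2=-\iint(\tilde J+\tu f)\cdot Z,\qquad K_3=\frac1\e\int\tu\cdot q,\qquad K_4=-\int\tv\cdot q,\\
K_5=\int(\rho^\e-\rho)\tv\cdot(w-v)+\int\rho\tv\cdot(w-u),
\end{gather*}
and $K_6$ is the second line of \eqref{id}. Let $\my_\eta:=\my+\eta^2$. From \eqref{e3} and the Poincar\'e inequality,
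\begin{equation}\label{basic}
\int\big(P(\rho^\e|\rho)+\rho^\e|\tu|^2\big)\le C\my_\eta,\qquad\int(1+\rho^\e)|\tv|^2\le C(\md_2+\my_\eta).
\end{equation}

\noindent$\diamond$ (Estimate for $K_1$): We apply \eqref{e1} with $A=C\Theta$ and get $K_1\le C\Theta\my_\eta$.

\medskip
\noindent$\diamond$ (Estimate for $K_2$): We apply \eqref{e1} with $\Psi=|Z|^2$ and $A=C$. Since $\omega\le C$, this gives
\[
\iint f|Z|^2\le CH+C\|\omega\|_{L^2}^2\le CH+C\e\Theta.
\]
Using also \eqref{e2} with $Y=Z$, we obtain
\[
K_2\le\frac{\md_1}{4\e}+\e\iint f|Z|^2+C\sqrt{\my_\eta}\,(\sqrt H+\e\Theta)\le\frac{\md_1}{4\e}+C\Theta\my_\eta.
\]

\noindent$\diamond$ (Estimate for $K_3$): For $t\le\e$ we have $1/\e\le C\Theta$, so
\[
K_3\le\frac{\md_1}{4\e}+\frac1\e\int\rho^\e|\tu|^2\le\frac{\md_1}{4\e}+C\Theta\my_\eta.
\]
For $t\ge\e$, Proposition \ref{PI} (iii) gives $|\nabla_c\psi|\le C\e\Theta\jc$. Moreover $\int_{\R^3}G\nabla_c\psi\,d\xi=\int_{\R^3}cG\,d\xi=O(\e^2\Theta)$ by \eqref{Gm}. Hence \eqref{e2} yields $\int|q|^2/\rho^\e\le C\e^2\Theta^2(H+\e^2)$, and $K_3\le C\Theta\my_\eta$.

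\medskip
\noindent$\diamond$ (Estimate for $K_4$): By \eqref{basic}, for small $\e$,
\[
K_4\le\frac{\md_1}{4\e}+\e\int\rho^\e|\tv|^2\le\frac{\md_1}{4\e}+\frac{\md_2}4+C\my_\eta.
\]

\noindent$\diamond$ (Estimate for $K_5$): In the first integral we factor $\rho^\e-\rho=(\sqrt{\rho^\e}-\sqrt\rho)(\sqrt{\rho^\e}+\sqrt\rho)$ and use $(\sqrt\alpha-\sqrt\beta)^2\le P(\alpha|\beta)$. The second integral is the drag exerted by the boundary layer on the fluid. By \eqref{ub} and Proposition \ref{PB} (ii) we have $|w-u|\le C\e/d$, and Hardy's inequality applies to $\tv\in H_0^1(\om)$. Thus
\[
K_5\le C\sqrt{\my_\eta}\sqrt{\md_2+\my_\eta}+C\e\|\nabla\tv\|_{L^2}\le\frac{\md_2}4+C\my_\eta.
\]

\noindent$\diamond$ (Estimate for $K_6$): The values of $n$ lie in a compact subset of $(0,\infty)$. The function $\tilde P(\cdot|n)$ vanishes only at $n$, has positive second derivative there, and grows superlinearly. Hence $(\sqrt{n^\e}-\sqrt n)^2\le C\tilde P(n^\e|n)$. Since $\mathsf g$ and $\nabla v$ are bounded, the same factorization gives
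\[
K_6\le C\my_\eta+C\sqrt{\my}\,\big(\|\sqrt{n^\e}\tv\|_{L^2}+\|\tv\|_{L^2}\big)\le\frac{\md_2}4+C\my_\eta.
\]

Adding the six estimates, we arrive at
\[
\my_\eta'+\frac{\md_1}{4\e}+\frac{\md_2}4\le C\Theta\my_\eta.
\]
Since $\int_0^T\Theta\,dt\le C$, Gr\"onwall's lemma gives
\begin{equation}\label{final}
\esssup_{0\le t\le T}\my_\eta+\int_0^T\md_2\,dt\le C\mi^\e.
\end{equation}

We now deduce the four assertions. By \eqref{basic} and \eqref{final}, $\me^\e[w]\le C\mi^\e$. Since $|w-u-u_b^\e|\le C\e$ and $\|\rho^\e\|_{L^1}\le C+\mi^\e$, this proves \eqref{m1}.

By the triangle inequality,
\[
\bigg|\sqrt{\me^\e[u]}-\Big(\int\rho^\e|u_b^\e|^2+\int_0^t\!\int\rho^\e|u_b^\e|^2\,ds\Big)^{1/2}\bigg|\le\sqrt{\me^\e[u+u_b^\e]}.
\]
Replacing $\rho^\e$ by $\rho$ on the left costs at most $C\esssup_t\|\sqrt{\rho^\e}-\sqrt\rho\|_{L^2}\le C\sqrt{\mi^\e}$. Then \eqref{ub} and the inequality $|\sqrt\alpha-\sqrt\beta|\le|\alpha-\beta|^{1/2}$ give \eqref{m2}.

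By \eqref{e1}, the distance from $f$ to $G$ in $L^1(\jx^2dx\,d\xi)$ is at most $C(\sqrt{\mi^\e}+\mi^\e)$. We now modify \eqref{G} in three steps and measure each change in this norm. Replacing $\bar\rho e^{-\e\phi}$ by $\rho$ costs $C\e$. Replacing $w$ by $u$ costs $C\eta$, because $\|w-u\|_{L^1}\le C\e$ by \eqref{ub} and $|\nabla_cF|\le C\ell^{-1}\jc e^{-4\delta|c|^2}$ by Proposition \ref{PI}. Replacing $F$ by $\sg_{t/\e}F_0$ costs $C\eta^2$. This proves \eqref{m3}.

If $F=\mu$, then $|\log(G/M_{\rho,u+u_b^\e})|\le C\e\jc^2$. Hence \eqref{three} and \eqref{e1} give $\mh(f|M_{\rho,u+u_b^\e})\le C(H+\e^2)$, and \eqref{m4} follows. \qed

\subsubsection{Proof of Corollary \ref{C1}}
The expansion of $\me^\e[u]$ and the dichotomy follow from \eqref{m2} and \eqref{iff}. The $L^1$ bounds follow from \eqref{m3}, since $\sg_sF_0$ has mass $1$ and mean $0$ and $\sg_s\mu=\mu$. The proof of \eqref{m2} also shows that $\|\sqrt{\rho^\e}(u^\e-u)\|_{L^2}=\e^{3/4}\sqrt\Lambda+O(\e)$. It remains to insert this, \eqref{m1} and \eqref{m4} into
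\[
\mh(f|M_{\rho,u})=\mh(f|M_{\rho,u+u_b^\e})+\frac12\int\rho^\e\big(|u^\e-u|^2-|u^\e-u-u_b^\e|^2\big).
\]
This completes the proof. \qed

\subsubsection{Proof of Corollary \ref{C2}}
Let $0<h,\alpha<1$. Consider the function equal to $f_0(x,c+u_0)/\rho_0$ for $x\in\om$ with $d(x)>2h$, and to $\mu(c)$ for all other $x\in\R^3$. Let $F_h$ be its convolution with a product of radial mollifiers of radius $h$ in $x$ and in $c$. Then $F_h$ has mass $1$ and mean $0$, and it is radial in $c$ for $x\in\Gamma$. For a large fixed $\theta$ we have
\[
f_0^\e(x,c+u_0)+F_h+h|\nabla_{x,c}F_h|\le C\mu_\theta(c).
\]
Hence $F_0=(1-\alpha)F_h+\alpha\mu_\theta$ is a $(\kappa',h\sqrt\alpha)$-profile, with $\kappa'$ independent of $h$ and $\alpha$. By dominated convergence,
\[
\lim_{h\to0}\lim_{\e\to0}\mi^\e=\mh\big(f_0\,\big|\,(1-\alpha)f_0+\alpha\rho_0\mu_\theta(\xi-u_0)\big)\le-\|f_0\|_{L^1}\log(1-\alpha).
\]
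We apply \eqref{m2} and let $\e\to0$, $h\to0$ and $\alpha\to0$, in this order. \qed

\section{Construction of the boundary layer}\label{S3}

In this section we prove Proposition \ref{PB}. Two regularizations are needed. We switch on the boundary datum during a time $\e$, because $\sigma$ need not vanish at $t=0$. We also smooth the normal corrector along $\Gamma$, so that the regularity in Definition \ref{Dstrong} is enough.

\subsection{Estimates for the profile}
Let $\zeta(t)=\min\{t/\e,1\}$, and let $V$ be the solution of \eqref{layer} with $\zeta\sigma$ in place of $\sigma$.

\begin{lemma}\label{LV}
The functions $U$ and $V$ are well defined. There is $\delta_0>0$ such that, with $N:=e^{-\delta_0z^2/t}$,
\begin{gather*}
|V|+|\nabla_yV|+|\pa_zV|+|\nabla_y\pa_zV|+\|\nabla_y^2V\|_{L^2(\Gamma)}\le CN,\qquad|V-U|\le C\sqrt\e\,N,\\
|\pa_tV|+|\pa_z^2V|+\|\pa_t\nabla_yV\|_{L^2(\Gamma)}\le\frac{CN}{\sqrt{t+\e}},\qquad|\pa_t\pa_zV|\le\frac{CN}{t+\e}.
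\end{gather*}
\end{lemma}

\begin{proof}
$\bullet$ (Step A: An explicit formula) For a tangent field $U$, the normal component of $\pa_tU+(u\cdot\nabla_y)U$ is $-U\cdot(u\cdot\nabla)r$. Thus the equation in \eqref{layer} reads
\[
\pa_tU+(u\cdot\nabla_y)U+az\pa_zU+\mathsf AU=\tfrac12\pa_z^2U,\qquad\mathsf AU:=((U\cdot\nabla)u)_\tg+U+\big(U\cdot(u\cdot\nabla)r\big)r.
\]
Let $X(t)=X(t,y_0)$ be the flow of $u$ on $\Gamma$. Along a trajectory we define scalars $b$, $\tau$ and a $3\times3$ matrix $E$ by
\[
b'=a(t,X)b,\qquad\tau'=b^{-2},\qquad E'=-\mathsf A(t,X)E,\qquad(b,\tau,E)(0)=(1,0,\I).
\]
One checks that $(E^Tr(X))'=-E^Tr(X)$. Hence $E(t)$ maps the tangent plane at $y_0$ onto the tangent plane at $X(t)$. The substitution $U(t,X(t),z)=E(t)\hat U(\tau(t),z/b(t))$ turns \eqref{layer} into the heat equation $\pa_\tau\hat U=\frac12\pa_z^2\hat U$ on the half-line, with zero initial value and Neumann datum $bE^{-1}\sigma$. This problem has a unique bounded solution, given by the single layer potential. Returning to the original variables, we get
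\begin{equation}\label{formula}
U(t,y,z)=\int_0^t\theta^{-1/2}e^{-\beta_\theta z^2/\theta}m_\theta\,d\theta,\qquad V(t,y,z)=\int_0^t\theta^{-1/2}e^{-\beta_\theta z^2/\theta}m_\theta\,\zeta(t-\theta)\,d\theta.
\end{equation}
Here, on the trajectory with $X(t)=y$,
\[
j_\theta=\int_0^1b(t-\lambda\theta)^{-2}d\lambda,\qquad\beta_\theta(t,y)=\frac1{2b(t)^2j_\theta},\qquad m_\theta(t,y)=-\frac{E(t)E(t-\theta)^{-1}\sigma(t-\theta,X(t-\theta))}{b(t-\theta)\sqrt{2\pi j_\theta}}.
\]

\noindent$\bullet$ (Step B: Regularity of the coefficients) Let $\mk$ be the space of Lipschitz functions $k(t,y)$ with $\nabla_{t,y}\nabla_yk\in L^\infty_tL^2(\Gamma)$. By Definition \ref{Dstrong} and the trace theorem, $a$, $\mathsf A$ and $\sigma$ belong to $\mk$. This space is stable under products, composition with smooth functions, and integration in time. It is also stable under the $\mc^2$ diffeomorphism $(t,y_0)\mapsto(t,X(t,y_0))$ and its inverse. Differentiating the equations for $b$ and $E$ twice and using Gr\"onwall's lemma, we see that $b^{\pm1},E^{\pm1}\in\mk$. Consequently $\beta_\theta$ and $m_\theta$ are bounded in $\mk$ on $[\theta,T]\times\Gamma$, uniformly in $\theta$. Moreover $\beta_\theta\ge3\delta_0$ for some $\delta_0>0$.

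\medskip
\noindent$\bullet$ (Step C: The bounds) We differentiate the formula for $V$. No boundary term arises from $\pa_t$, because $\zeta(0)=0$. Derivatives falling on $\beta_\theta$ produce powers of $z^2/\theta$, which the exponential absorbs. Apart from factors coming from $\beta_\theta$, $m_\theta$ and $\zeta$, the integrands are thus bounded by $C\theta^{-1/2}N$ when no $z$-derivative is taken, and by $Cz\theta^{-3/2}e^{-\delta_0z^2/\theta}N$ when one is taken. Both have integrals over $(0,t)$ bounded by $CN$. When $\pa_t$ falls on $\zeta$, we use instead
\[
\frac1\e\int_{(t-\e)_+}^t\theta^{-1/2}d\theta\le\frac C{\sqrt{t+\e}},\qquad\frac1\e\int_{(t-\e)_+}^tz\theta^{-3/2}e^{-\delta_0z^2/\theta}d\theta\le\frac C{t+\e}.
\]
To see the second inequality, bound the integral by a constant if $t\le2\e$, and the integrand by $C/\theta$ if $t\ge2\e$. The first inequality also gives the bound on $V-U$. Finally, the bound on $\pa_z^2V$ follows from the equation, after decreasing $\delta_0$.
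\end{proof}

\subsection{Proof of Proposition \ref{PB}}
Lemma \ref{LV} gives $|U|\le CN\le Ce^{-z}$. In the coordinates $(y,d)$ we have $\chi(d/d_0)^2\rho\,dx=(1+O(d))\rho(t,y)\,dy\,dd$. These two facts imply \eqref{ub}. Below, $N$ and all profiles are evaluated at $z=d/\sqrt\e$ when they are regarded as functions of $x$. We will use
\begin{equation}\label{N}
\int_0^\infty N\,dz\le C\sqrt t,\qquad\|N\|_{L^2(\om)}^2\le C\sqrt{\e t},\qquad(1+z)^2N\le C.
\end{equation}

\noindent$\bullet$ (Step A: The correctors) We define
\[
Q:=2\int_z^\infty V\cdot(u\cdot\nabla)r\,dz',\qquad W_0:=\int_0^z\big(\operatorname{div}_\Gamma V+V\cdot\nabla\log\rho\big)dz',\qquad W:=e^{\e\Delta_\Gamma}W_0,
\]
where $\Delta_\Gamma$ is the Laplace-Beltrami operator. The fields $u$ and $V$ are tangent to $\Gamma$, and $\nabla r$ is symmetric. Hence the normal components of $(u\cdot\nabla_y)V$ and $(V\cdot\nabla)u$ are both equal to $-V\cdot(u\cdot\nabla)r$, and
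\begin{equation}\label{full}
\pa_tV+(u\cdot\nabla_y)V+az\pa_zV+(V\cdot\nabla)u+V-\tfrac12\pa_z^2V-(\pa_zQ)r=0.
\end{equation}
By Lemma \ref{LV} and \eqref{N},
\[
|Q|+|\nabla_{t,y}Q|+|W_0|+\|\nabla_{t,y}W_0\|_{L^2(\Gamma)}\le C,\qquad|\pa_zQ|+|\pa_zW_0|+\|\nabla_y\pa_zW_0\|_{L^2(\Gamma)}\le CN.
\]
On the compact surface $\Gamma$, the operator $e^{\e\Delta_\Gamma}$ is a contraction on $L^2$, $H^1$ and $L^\infty$. Its norms from $L^2$ to $L^\infty$ and from $L^\infty$ to $W^{1,\infty}$ are $O(\e^{-1/2})$, and the norm of $1-e^{\e\Delta_\Gamma}$ from $H^1$ to $L^2$ is $O(\sqrt\e)$. Therefore
\begin{equation}\label{W}
|W|+\sqrt\e\,|\nabla_{t,y}W|+\|\nabla_{t,y}W\|_{L^2(\Gamma)}\le C,\qquad|\pa_zW|\le CN,\qquad\|\pa_z(W_0-W)\|_{L^2(\Gamma)}\le C\sqrt\e.
\end{equation}
We now set
\[
\bar\rho:=\rho\,e^{\e[Q]},\qquad w:=u+\sqrt\e\,[V]+\e[Wr],\qquad B:=\zeta(\I+S(u))-\tfrac12[\pa_zV\otimes r+r\otimes\pa_zV].
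\]
The functions $\zeta$, $V$, $Q$ and $W$ vanish at $t=0$, and $W$ vanishes at $z=0$. On $\Gamma$ we have $2(Br)_\tg=\zeta\sigma-\pa_zV=0$. This proves (i).

\medskip
\noindent$\bullet$ (Step B: Proof of (ii) and (iii)) For a scalar profile $A$, the chain rule gives
\begin{equation}\label{grad}
\nabla[A]=-\e^{-1/2}[\pa_zA]\,r+O(|A|+|\nabla_yA|).
\end{equation}
Assertion (ii) follows from this, Lemma \ref{LV} and Step A. In the same way,
\[
\I+S(w)-B=(1-\zeta)(\I+S(u))+O(\sqrt\e),\qquad\e|\nabla B|\le C\e+CN\sqrt{\frac\e{t+\e}}.
\]
Since $1-\zeta$ vanishes for $t\ge\e$, these bounds and \eqref{N} imply (iii).

\medskip
\noindent$\bullet$ (Step C: Proof of (iv)) On $\{d\le2d_0\}$, Taylor's formula gives
\[
(w\cdot\nabla)\pi=u(t,\pi(x))+O(d+\sqrt\e),\qquad w\cdot\nabla d=a(t,\pi(x))\,d+O(d^2+\e).
\]
Hence, for any profile $A$,
\begin{gather}
|D_t[A]|\le C\big(|A|+|\nabla_{t,y}A|+(1+z)|\pa_zA|\big),\label{D1}\\
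D_t[A]=[\pa_tA+(u\cdot\nabla_y)A+az\pa_zA]+O\big(\sqrt\e(1+z)^2(|A|+|\nabla_yA|+|\pa_zA|)\big).\label{D2}
\end{gather}
By \eqref{D1}, Lemma \ref{LV} and \eqref{N},
\[
|D_tB|\le C\Big(\frac1\e\mathbf 1_{\{t\le\e\}}+\frac1{\sqrt{t+\e}}+\frac N{t+\e}\Big).
\]
Thus $\e|D_tB|\le C$ and $\|D_tB\|_{L^2}\le C\Theta$.

Subtracting the first equation of \eqref{lim} from the definition of $e_0$, we get
\[
e_0=(w-u)\cdot\nabla\log\rho+\nabla\cdot(w-u)+\e D_t[Q].
\]
Since $V\cdot r=0$ and $(r\cdot\nabla)\pi=0$,
\[
\nabla\cdot[V]=[\operatorname{div}_\Gamma V]+O(dN),\qquad\nabla\cdot[Wr]=-\e^{-1/2}[\pa_zW]+O(1).
\]
We have $dN\le C\sqrt\e$, and $D_t[Q]=O(1)$ by \eqref{D1}. It follows that
\[
e_0=\sqrt\e\,[\pa_z(W_0-W)]+O(\e).
\]
By \eqref{W}, $|e_0|\le C$ and $\|e_0\|_{L^2}\le C\e$.

Similarly, the equation for $u$ in \eqref{lim} gives
\[
e_1=D_t(w-u)+((w-u)\cdot\nabla)u+(w-u)+\e\nabla[Q]-\e\nabla\cdot B.
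\]
By \eqref{grad},
\[
\e\nabla[Q]=-\sqrt\e\,[\pa_zQ]\,r+O(\e),\qquad\e\nabla\cdot B=\tfrac12\sqrt\e\,[\pa_z^2V]+O(\e).
\]
We apply \eqref{D2} to $V$ and \eqref{D1} to $Wr$. The terms with the factor $\sqrt\e$ cancel by \eqref{full}, and we are left with
\[
|e_1|\le C\e\big(1+\mathbf 1_{\{d\le2d_0\}}|\nabla_{t,y}W|\big).
\]
By \eqref{W}, $|e_1|\le C$ and $\|e_1\|_{L^2}\le C\e$. This proves (iv). \qed

\section{Optimality of the rates}\label{S4}

\subsection{Proof of Theorem \ref{T2} (i)}
The second assertion follows from the first by \eqref{m2} and \eqref{iff}. For the first we use the following special case of \cite[Theorem 1.2]{CJ}; see also \cite{Jung}. \emph{Given $T$, there is an integer $k$ such that data in $\mc^\infty(\bar\om)$ which are sufficiently close to $(|\om|^{-1},0,1,0)$ in $\mc^k$, and which are compatible to all orders, generate a strong solution on $[0,T]$.} Compatibility means that the time derivatives at $t=0$, computed from \eqref{lim}, satisfy $\pa_t^ju\cdot r=0$ and $\pa_t^jv=0$ on $\Gamma$ for all $j\ge0$. We have to construct such data with $\sigma(0,\cdot)\not\equiv0$.

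Write $g=\log(|\om|\rho)$, $h=n-1$, $u_d=u\cdot\nabla d$ and $v_d=v\cdot\nabla d$. Let $\mathsf t\not\equiv0$ be a smooth tangent field on $\Gamma$, and let $\alpha>0$. We first solve \eqref{lim} in formal power series in $(t,d)$, with coefficients in $\mc^\infty(\Gamma)$ and with no constant term in $(g,u,h,v)$. We impose
\begin{equation}\label{side}
g=u_d=0,\quad v=\pa_dv=0\quad\text{at }d=0,\qquad\qquad h=0,\quad u_\tg=\alpha d\,\mathsf t(y)\quad\text{at }t=0.
\end{equation}
The equations have the form
\[
\pa_d^2v=\cdots,\qquad\pa_th+\pa_dv_d=\cdots,\qquad\pa_tu_\tg=\cdots,\qquad\pa_tg+\pa_du_d=\cdots,\qquad\pa_tu_d+\pa_dg=\cdots.
\]
The first right side contains only derivatives of order at most one in $(t,d)$. In the other right sides, each derivative in $(t,d)$ is of first order and is multiplied by a series without constant term. Hence the terms of total degree $m-2$ in the first right side, and those of degree $m-1$ in the others, involve only coefficients of degree less than $m$.

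We can therefore determine the coefficients of degree $m$ by induction. With \eqref{side}, the first equation gives those of $v$, and then the second and third give those of $h$ and $u_\tg$. The coefficients of $t^m$ in $g$ and $u_d$ are zero, and the last two equations give those of $t^{m-1}d,\dots,d^m$ one after another. Every coefficient is a polynomial in $\alpha$ which vanishes at $\alpha=0$.

By Borel's lemma there are smooth data $(g_0,u_0,h_0,v_0)$ whose Taylor series in $d$ is the value of this formal solution at $t=0$. Their $\mc^k$ norm can be made $O(\alpha)$: we cut off the terms of degree at most $k$ at a fixed distance from $\Gamma$, and the higher terms so close to $\Gamma$ that their sum has $\mc^k$ norm at most $\alpha$. The Taylor series in $d$ of the time derivatives computed from \eqref{lim} depend only on the Taylor series of the data. They thus agree with those of the formal solution, and \eqref{side} shows that the data are compatible to all orders. Finally, $u_0=0$ and $(\pa_du_0)_\tg=\alpha\mathsf t$ on $\Gamma$, so $\sigma(0,\cdot)=-\alpha\mathsf t\not\equiv0$. \qed

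\begin{remark}
The proof of Theorem \ref{T1} applies without change to the channel $\mathbb T^2\times(0,1)$, where there is an explicit example:
\[
\rho=n=1,\qquad u=(e^{-\lambda t}\sin(\pi x_3),0,0),\qquad v=(1-\lambda)u,\qquad(1-\lambda)(\pi^2-\lambda)=\lambda.
\]
Here $|\sigma|=\pi e^{-\lambda t}$. Thus the rate $\e^{3/2}$ also occurs for flat walls.
\end{remark}

\subsection{Proof of Theorem \ref{T2} (ii)}
Let $M=M_{\rho,u}$ and $A=\|f^\e-M\|_{L^1((0,T)\times\om\times\R^3)}$. Choose $\vartheta\in\mc_c^\infty(0,T)$ with integral $1$, and a radial $\beta\in\mc_c^\infty(\R^3)$ with $\int_{\R^3}\beta\mu\,(c\otimes c-\I)\,dc=\I$. The function $\varphi=\vartheta(t)\beta(\xi-u)/\rho$ is specular, so Lemma \ref{Ltest} gives
\begin{equation}\label{low}
0=\int_0^T\!\iint f^\e\Big(\mt\varphi+(v^\e-v)\cdot\nabla_\xi\varphi+\frac1\e\big(\Delta_\xi\varphi-(\xi-u)\cdot\nabla_\xi\varphi\big)+\frac1\e(u^\e-u)\cdot\nabla_\xi\varphi\Big)dt.
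\end{equation}
As in \eqref{TM}, we have $\mt\log M-3=(\I+S(u)):((\xi-u)\otimes(\xi-u)-\I)$. Integrating by parts, we find
\[
\int_0^T\!\iint M\mt\varphi\,dt=-\int_0^T\vartheta\int(3+\nabla\cdot u)\,dt=-3|\om|.
\]
The first term of \eqref{low} is therefore $-3|\om|+O(A)$. The second is $O(\e^{3/4})$, because $\me^\e[u]\le C\e^{3/2}$. The third vanishes when $f^\e$ is replaced by $M$, so it is $O(A/\e)$. For the fourth, $\int_{\R^3}M\nabla_\xi\varphi\,d\xi=0$ implies
\[
\frac1{\rho^\e}\Big|\int_{\R^3}f^\e\nabla_\xi\varphi\,d\xi\Big|^2\le C\Big|\int_{\R^3}f^\e\nabla_\xi\varphi\,d\xi\Big|\le C\int_{\R^3}|f^\e-M|\,d\xi,
\]
so this term is $O(\e^{-1/4}\sqrt A)$. Altogether,
\[
3|\om|\le C\big(\e^{3/4}+A/\e+\e^{1/4}\sqrt{A/\e}\,\big),
\]
and $A\ge\e/C$ for small $\e$. \qed

\subsection{Proof of Theorem \ref{T2} (iii)}
Choose $\vartheta\in\mc_c^\infty(\om)$ with $\vartheta\not\equiv0$ and $|\vartheta|\le1$. Choose a radial $\beta\in\mc_c^\infty(\R^3)$ with $|\beta|\le\mu/2$, $\int_{\R^3}\beta\,dc=0$ and $b_0:=\int_{\R^3}c_1^2\beta\,dc>0$. Then
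\[
F_0(x,c)=\mu(c)+\vartheta(x)\cos(x_1/\ell)\beta(c)
\]
is a $(\kappa,\ell)$-profile with $\kappa$ independent of $\ell$. For the data $(F_0,1,0)$ we have $\mi^\e=\eta^2$, where $\eta=\e/\ell$, and $u_b^\e=0$. Let $\Phi=\vartheta\sin(x_1/\ell)$. Lemma \ref{Ltest} with $\varphi=\xi_1\Phi$ gives, for a.e.\ $t\in[\e,2\e]$,
\[
\int\rho^\e u_1^\e\Phi=\int_0^t\!\iint f^\e\xi_1\,\xi\cdot\nabla\Phi\,ds+\int_0^t\!\int\rho^\e(v_1^\e-u_1^\e)\Phi\,ds.
\]
The last term is $O(\sqrt\e\,\eta)$ by \eqref{m1}. By \eqref{m3}, replacing $f^\e$ by $\sg_{s/\e}F_0$ in the first term on the right costs $O(\eta^2)$. Moreover,
\[
\int_{\R^3}c\otimes c\;\sg_sF_0\,dc=\big(1+b_0e^{-2s}\vartheta\cos(x_1/\ell)\big)\I,\qquad\int\vartheta\cos(x_1/\ell)\,\pa_1\Phi=\frac{\|\vartheta\|_{L^2}^2}{2\ell}+O(1).
\]
Hence
\[
\int\rho^\e u_1^\e\Phi=\eta\Big(\frac{b_0}4\|\vartheta\|_{L^2}^2(1-e^{-2t/\e})+O(\ell+\eta+\sqrt\e)\Big).
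\]
The left side is at most $C\sqrt{\me^\e[u](t)}$. The right side is at least $\eta/C$ when $\ell$ and $\eta$ are small. \qed

\appendix
\section{Proof of Proposition \ref{PI}}\label{SA}

If $F_0=\mu$, then $F=\mu$ has all the stated properties. We treat a general profile in three steps.

\medskip
\noindent$\bullet$ (Step A: Definition of $F$) Let $\tilde F_0$ be the convolution of $F_0$ in $c$ with a radial mollifier of radius at most $1$. By Definition \ref{Dprof} and the Cauchy-Schwarz inequality,
\[
\tilde F_0\le C\mu_\kappa,\qquad|\nabla_{x,c}\tilde F_0|\le C\ell^{-1}(\tilde F_0\mu_\kappa)^{1/2}.
\]
We take the radius so small that $|\tilde F_0-F_0|\le\eta^2\mu_\kappa$, and we set
\[
F(s):=\frac{\sg_s\tilde F_0+\eta^2\nu_s}{1+\eta^2},\qquad\nu_s:=\sg_s\mu_\kappa=\mu_{1+(\kappa-1)e^{-2s}}\le Ce^{-4\delta|c|^2}.
\]
Radial convolution and $\sg_s$ commute with reflections, and they preserve mass $1$ and mean $0$. Thus $F$ is specular and has the required moments. We have
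\begin{equation}\label{floor}
\tfrac12\eta^2\nu_s\le F\le C\nu_s,
\end{equation}
and the first three inequalities in (i) are immediate. Since $\nabla_c\sg_s=e^s\sg_s\nabla_c$, we also have $|\nabla_c^jF|\le C_\e\jc^j\nu_s$ for $j\le2$ and $s\le T/\e$. Together with \eqref{floor} and the equation for $F$, this gives (iv). The Cauchy-Schwarz inequality for $\sg_s$ yields
\begin{equation}\label{crude}
|\nabla_x\psi_0|\le\frac C\ell\sqrt{\frac{\nu_s}F}\quad\text{for }s\ge0,\qquad|\nabla_c\psi_0|\le\frac C\ell\sqrt{\frac{\nu_s}F}+C|c|\quad\text{for }s\le1.
\end{equation}

\noindent$\bullet$ (Step B: Decay in $s$) Let $s\ge1$ and $\lambda=e^{-s}$. Then
\[
e^{\psi_0(s,x,c)}=\int_{\R^3}k(c,c')F(0,x,c')\,dc',\qquad k(c,c')=(1-\lambda^2)^{-3/2}\exp\Big(\frac{2\lambda c\cdot c'-\lambda^2|c|^2-\lambda^2|c'|^2}{2(1-\lambda^2)}\Big).
\]
Since $F(0)$ has mean zero and a bounded second moment, Jensen's inequality gives
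\begin{equation}\label{jensen}
\psi_0\ge-C\lambda^2\jc^2.
\end{equation}
Let $\bar c$ be the mean of $c'$ under the probability measure $e^{-\psi_0}k(c,c')F(0,x,c')\,dc'$. Differentiating, we get
\[
\nabla_c\psi_0=\frac{\lambda\bar c-\lambda^2c}{1-\lambda^2}.
\]
We have $k\le C/\mu(c)$. By Jensen's inequality and \eqref{jensen},
\[
e^{\delta|\bar c|^2}\le\frac{Ce^{-\psi_0}}{\mu(c)}\int_{\R^3}e^{\delta|c'|^2}F(0,x,c')\,dc'\le Ce^{C|c|^2}.
\]
Thus $|\bar c|\le C\jc$, which proves (iii).

If $\lambda|c|\le1$, then $|\log k|\le C\lambda\jc\langle c'\rangle^2$ and $\log k\le C\langle c'\rangle$. Hence
\begin{equation}\label{k}
|k-1|\le C\lambda\jc e^{C|c'|}\qquad\text{for }\lambda|c|\le1.
\end{equation}
At $c=0$, \eqref{jensen} and \eqref{k} give $|\psi_0|\le C\lambda$. By (iii) it follows that $|\psi_0|\le C\lambda\jc^2$ for all $c$. Since $|F-\mu|\le|\psi_0|\max\{F,\mu\}$, the last inequality in (i) holds for $s\ge1$. For $s\le1$ it follows from \eqref{floor}.

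\medskip
\noindent$\bullet$ (Step C: Proof of (ii)) By \eqref{floor} and $\ell\eta=\e$, both inequalities in (ii) follow from
\begin{equation}\label{key}
|\nabla_{x,c}\psi_0|\le\frac C\ell e^{-s}\jc\sqrt{\frac{\nu_s}F}.
\end{equation}
Recall that $\nu_s/F\ge1/C$. For $s\le1$, \eqref{key} is a consequence of \eqref{crude}. Let $s\ge1$. The bound on $\nabla_c\psi_0$ follows from (iii). The bound on $\nabla_x\psi_0$ follows from \eqref{crude} if $\lambda|c|\ge1$. If $\lambda|c|\le1$, we use $\int_{\R^3}\nabla_xF(0)\,dc'=0$, \eqref{jensen} and \eqref{k} to get
\[
|\nabla_x\psi_0|=e^{-\psi_0}\Big|\int_{\R^3}(k-1)\nabla_xF(0,x,c')\,dc'\Big|\le\frac C\ell\lambda\jc.
\]
This proves \eqref{key} and completes the proof. \qed

\end{document}
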